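\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rh}{r_\mathrm{h}}

\begin{document}

\title{ALTERNATIVE ENTROPIES AS NOETHER CHARGES OF\\ GHOST-FREE BLACK HOLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alternative entropies can be made to satisfy the first law on suitably
designed black hole geometries. We show that they can also be the Wald
entropies of black holes in ghost-free scalar-tensor theories, with the
Hawking temperature, the ADM mass, and a non-linear second law. Every
increasing function of the area is realized by neutral static black holes of
all sizes. On any bounded range of areas, it is also realized by exact
rotating black holes with a fixed charge and any subextremal spin. For static
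spherical hairy black holes we find necessary and sufficient conditions for
the entropy and the mass to be prescribed together. They show that the
R\'enyi and Kaniadakis entropies cannot accompany the Schwarzschild
mass-radius relation in these theories.
\end{abstract}

\section{Introduction}
\label{sec:1}

Black hole thermodynamics rests on three quantities that are obtained
independently and yet fit together: Bekenstein's entropy \cite{Bekenstein},
the temperature of Hawking's radiation \cite{Hawking}, and the conserved mass.
Wald explained why they fit. In a covariant theory, the entropy that enters the
first law is a Noether charge, fixed by the action \cite{Wald,IyerWald}.

We use the signature ${-}{+}{+}{+}$ and set $G=c=\hbar=1$. The horizon area is
$A$, and $x\equiv A/4$ is the Bekenstein-Hawking entropy.

For the Schwarzschild black hole
\begin{equation}
\label{SchwM}
M=\sqrt{\frac{A}{16\pi}}
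\end{equation}
and $T=1/(8\pi M)$, so that $dM=TdS$ forces $S=x$ up to a constant. The
alternative entropies $\cS(A)$ of Tsallis \cite{Tsallis}, R\'enyi
\cite{Renyi}, Kaniadakis \cite{Kaniadakis}, and Barrow \cite{Barrow}, and
their generalizations \cite{NOF2}, therefore cannot be attached to this black
hole \cite{NOF1}.

Nojiri, Odintsov and Faraoni \cite{NOF} removed the obstruction by changing
the geometry. For a given $\cS$ they built static spherical solutions of
Einstein gravity with two scalars whose temperature satisfies $dM=Td\cS$, with
$M$ given by (\ref{SchwM}). That construction has three limitations. Wald's
formula applied to its action still gives $A/4$. The horizon radius enters the
couplings through a field that is constant throughout spacetime, so black
holes of different sizes have different boundary conditions. Finally, the
kinetic terms are not positive in general.

Later work has addressed these points separately. The ghosts can be frozen by
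constraints that make the scalars non-dynamical \cite{ENO}, and the source can
be replaced by an effective fluid \cite{CI,Fluid}. An $f(R)$ Lagrangian can be
reconstructed from Wald's formula near a black hole of fixed mass, or exactly
on de Sitter horizons \cite{DL,Anand}; an $f(R)$ black hole reproducing the
R\'enyi entropy at leading order is given in \cite{PW}. Gohar \cite{Gohar}
matched the horizon value of a scalar-tensor coupling to a generalized
entropy, starting from a mass-to-horizon relation. Static metrics with
$g_{tt}g_{rr}=-1$ can be given a Wald entropy and a first law in general
quasi-topological gravities \cite{Borissova}, whose equations are of second
order in spherical symmetry.

Like \cite{DL,Gohar}, we encode the entropy in the coefficient of the Ricci
scalar. We require, in addition, that the black holes be exact solutions of a
single theory, that they approach the same vacuum, and that the theory have
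second order equations and no ghosts on any background. The theories are
defined in Sec.~\ref{sec:2}. All black holes considered are asymptotically
flat and non-extremal, and the members of a \emph{family} depend smoothly on
its parameters and share the same vacuum and gauge charges. We prove three
statements.

\medskip
\noindent\textbf{(I)} \emph{Let $\cS(A)$ and $M(A)$ be smooth and positive on
a compact interval, with $d\cS/dA>0$. There is a ghost-free theory with a
family of static spherical black holes, none of them Schwarzschild, that have
area $A$, mass $M(A)$, and Wald entropy $\cS(A)$, if and only if}
\begin{equation}
\label{criterion}
\cS<4\pi M^2\,,\qquad 0<\frac{d\ln M}{d\ln \cS}<\frac12\,.
\end{equation}
\emph{When these conditions hold, two scalars and one vector field suffice.}

\medskip
\noindent\textbf{(II)} \emph{Let $\cS(A)$ be smooth and positive on
$(0,\infty)$, with $d\cS/dA>0$. There is a ghost-free theory with two scalars
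and no vector field, with a family of static spherical black holes that covers
all areas $A>0$ and has Wald entropy $\cS(A)$.}

\medskip
\noindent\textbf{(III)} \emph{Assume also that $\cS\to0$ as $A\to0$, and fix
any $A_\mathrm{max}>0$ and any charge $Q\neq0$. There is a ghost-free theory
with two scalars and one vector field that has an explicit rotating black hole
of charge $Q$ and Wald entropy $\cS(A)$ for every area $A\le A_\mathrm{max}$
and every angular momentum with $2\pi|J|<\cS(A)$.}

\medskip
In each case the first law holds with the Hawking temperature and the ADM
mass, and the entropy obeys a second law. To our knowledge, neither the
criterion (\ref{criterion}) nor a ghost-free realization of an arbitrary
$\cS(A)$ on rotating black holes has been given before.

The next section discusses energy and entropy in these theories.
Section~\ref{sec:3} bounds the temperature, proves that (\ref{criterion}) is
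necessary, and tests the entropies in the literature. Section~\ref{sec:4}
constructs the spherical models of (I) and (II), Sec.~\ref{sec:5} the rotating
model of (III), and Sec.~\ref{sec:6} contains the conclusions.

\section{Thermodynamic energy and entropy in ghost-free theories}
\label{sec:2}

Consider any finite number of scalars $\phi^a$ and an Abelian field strength
$\cF_{\mu\nu}$, with action
\begin{align}
\label{action}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\Big[&FR-2C_{ab}\,\partial_\mu\phi^a
\partial^\mu\phi^b-2F^2V \nonumber\\
&-Z\cF_{\mu\nu}\cF^{\mu\nu}+Y\cF_{\mu\nu}\tilde\cF^{\mu\nu}\Big]
+I^\mathrm{(matter)}[g]\,.
\end{align}
Here $F,C_{ab},V,Z,Y$ are smooth functions on the field space of the scalars.
Ordinary matter couples minimally to $g_{\mu\nu}$, so the physical area $A$ is
measured with this metric. Ordinary matter is absent from the solutions below.

In terms of $\hat g_{\mu\nu}=Fg_{\mu\nu}$, the Lagrangian takes the
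Einstein-frame form \cite{DEF}
\begin{equation}
\label{EF}
\hat R-2h_{ab}\,\partial_\mu\phi^a\partial^\mu\phi^b-2V
-Z\cF_{\mu\nu}\cF^{\mu\nu}+Y\cF_{\mu\nu}\tilde\cF^{\mu\nu}\,,\qquad
h_{ab}=\frac{C_{ab}}{F}+\frac{3\,\partial_aF\,\partial_bF}{4F^2}\,.
\end{equation}
The theory is \emph{ghost-free} if $F>0$, $Z>0$, and $h_{ab}$ is positive
definite everywhere. Gravitons, photons and scalars then have positive kinetic
terms and propagate on the light cone. No sign is imposed on $V$. We specify a
theory by giving $h_{ab},V,Z,Y$ and $F$, after which (\ref{EF}) determines
$C_{ab}$.

The vacuum is a point $\phi_0$ with $V=\partial_aV=0$ and $F=1$. The
thermodynamic energy $M$ is the ADM mass of $\hat g$, which is the conserved
Hamiltonian. In all the models that we construct, $F\equiv1$ near $\phi_0$.
Then $g=\hat g$ at large distances, and $M$ is also the ADM and Keplerian mass
of $g$.

The two metrics have the same horizons and the same surface gravity $\kappa$
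\cite{JK}, hence the same Hawking temperature $T=\kappa/2\pi$. The Wald
entropy is
\begin{equation}
\label{WaldS}
S=\frac14\oint F\,dA=\frac{\hat A}{4}\,,
\end{equation}
where $\hat A$ is the horizon area in the metric $\hat g$. If ordinary matter
obeys the null energy condition, the field equations of a ghost-free theory
give $\hat R_{\mu\nu}n^\mu n^\nu\ge0$ for all null $n^\mu$. Under its usual
predictability assumption, Hawking's area theorem \cite{HawkingArea} applies to
$\hat g$, and $S$ cannot decrease. This non-linear second law is the one found
in \cite{JKM,Kang}.

Let us now specialize to static spherical black holes,
\begin{equation}
\label{metric}
d\hat s^2=-f\,dt^2+\frac{dr^2}{k}+r^2d\Omega_{(2)}^2\,,\qquad
k=1-\frac{2m(r)}{r}\,,\qquad f=w^2(r)\,k\,,
\end{equation}
with horizon at $r=\rh$. The radius $r$ is a good coordinate in the whole
exterior: along outgoing radial null rays it is concave in the affine
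parameter and tends to infinity. Note that $S=\pi\rh^2$, whereas
$A=4\pi\rh^2/F_\mathrm{h}$. With electric and magnetic charges $Q$ and $P$, the
vector field acts through the function $W=ZP^2+(Q-YP)^2/Z\ge0$.

A prime denotes $d/dr$, and $|\phi'|^2\equiv h_{ab}\phi^{a\prime}
\phi^{b\prime}$. It is convenient to define
\begin{equation}
\label{ydef}
y\equiv-\frac{r^4}{2w}\left(\frac{f}{r^2}\right)'\,,\qquad\text{so that}\qquad
\frac{f}{r^2}=2\int_r^\infty\frac{y\,w}{\bar r^4}\,d\bar r\,,\qquad
y(\rh)=-\kappa\rh^2\,.
\end{equation}
The combinations $\hat G^r_r-\hat G^t_t$, $\hat G^t_t$, and
$\hat G^\vartheta_\vartheta-\hat G^t_t$ of the Einstein equations read
\begin{align}
w'&=w\,r\,|\phi'|^2\,,\label{E1}\\
2m'&=r^2k\,|\phi'|^2+r^2V+\frac{W}{r^2}\,,\label{E2}\\
w-y'&=\frac{2wW}{r^2}\,,\label{E3}
\end{align}
and the scalar equations are $E_a=0$, where
\begin{equation}
E_a\equiv\left(wr^2k\,h_{ab}\phi^{b\prime}\right)'
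-\frac{wr^2k}{2}\,\partial_ah_{bc}\,\phi^{b\prime}\phi^{c\prime}
-\frac w2\left(r^2\partial_aV+\frac{\partial_aW}{r^2}\right).
\end{equation}
By the Bianchi identity, Eqs.~(\ref{E1})--(\ref{E3}) imply
\begin{equation}
\label{Bianchi}
E_a\,\phi^{a\prime}=0\,.
\end{equation}
Asymptotic flatness means that $w\to1$, $m=M+O(1/r)$, and
$\phi=\phi_0+O(1/r)$, and that these estimates can be differentiated with
respect to $r$ and to the parameter of the family. It follows that
$w=1+O(r^{-2})$ and $y=r-3M+O(1/r)$.

Let a dot denote the derivative with respect to the parameter $\lambda$ of a
family, at fixed $r$. Differentiating (\ref{E2}) and using (\ref{E1}) gives
\[
(w\dot m)'=\frac w2\left[r^2k\left(2h_{ab}\phi^{a\prime}\dot\phi^{b\prime}
+\dot\phi^c\partial_ch_{ab}\,\phi^{a\prime}\phi^{b\prime}\right)
+\dot\phi^c\left(r^2\partial_cV+\frac{\partial_cW}{r^2}\right)\right],
\]
which is the same as
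\begin{equation}
\label{identity}
\left[w\dot m-wr^2k\,h_{ab}\phi^{a\prime}\dot\phi^b\right]'
=-E_a\dot\phi^a\,.
\end{equation}
At infinity the bracket tends to $\dot M$. At the horizon $k=0$, and
differentiating $2m(\rh,\lambda)=\rh$ gives $w\dot m=\kappa\rh\dot r_\mathrm{h}$,
since $\kappa=wk'/2$ there. For solutions we recover the first law
\cite{HS,IyerWald},
\begin{equation}
\label{firstlaw}
\dot M=\kappa\rh\dot r_\mathrm{h}=T\dot S\,.
\end{equation}
The identity (\ref{identity}) did not use the scalar equations, and in
Sec.~\ref{sec:4} we will run it backwards.

\section{Temperature and mass allowed by an alternative entropy}
\label{sec:3}

In a ghost-free theory, Eqs.~(\ref{E1}) and (\ref{E3}) give
\begin{equation}
\label{NEC}
w'\ge0\,,\qquad y'\le w\,,
\end{equation}
which are the radial and tangential null energy conditions for $\hat g$. They
imply
\begin{equation}
\label{bounds}
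\rh\le2M\,,\qquad \kappa\rh^2\le M\,,
\end{equation}
with equality in either only for the Schwarzschild metric. The first
inequality was proved under the null energy condition in \cite{YLC}. The second
was obtained by Heusler \cite{Heusler} under the dominant energy condition,
which is not available here. We derive both from (\ref{NEC}).

Since $w$ increases to $1$, we have $0<w\le1$. Define
$\rho=r+\int_r^\infty(1-w)\,d\bar r$. Then $\rho\ge r$ and $\rho'=w$, and
$\rho/r$ is non-increasing. The function $y-\rho$ is non-increasing and tends
to $-3M$, so
\[
\rho-3M\le y\le\rho-\rho_\mathrm{h}-\kappa\rh^2\,.
\]
Denote by $\langle\cdot\rangle$ the normalized average over $(\rh,\infty)$ with
weight $w\,r^{-4}dr=r^{-4}d\rho$. By (\ref{ydef}), $f(\rh)=0$ means
$\langle y\rangle=0$. Therefore
\begin{equation}
\label{sandwich}
\rho_\mathrm{h}+\kappa\rh^2\le\langle\rho\rangle\le3M\,.
\end{equation}

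For $v_0>0$, the function $(2v-3v_0)/v^4$ has zero integral over
$(v_0,\infty)$ and changes sign once, from negative to positive. Its integral
against a bounded non-decreasing continuous function is thus non-negative, and
vanishes only if that function is constant. The sign is reversed for a
non-increasing function. Taking $v=r$ and the function $w$ gives
$\langle r\rangle\ge3\rh/2$. Taking $v=\rho$ and the function $(\rho/r)^4$
gives $\langle\rho\rangle\le3\rho_\mathrm{h}/2$. Together with
(\ref{sandwich}),
\[
\frac32\,\rh\le\langle r\rangle\le\langle\rho\rangle\le3M\,,\qquad
\kappa\rh^2\le\langle\rho\rangle-\rho_\mathrm{h}
\le\frac{\langle\rho\rangle}{3}\le M\,.
\]
Equality in either bound requires $w\equiv1$ and $\langle\rho\rangle=3M$, hence
$y=r-3M$. The metric $\hat g$ is then Schwarzschild. By (\ref{E1}) the scalars
are constant, so $g=\hat g$.

For any other black hole, $S=\pi\rh^2<4\pi M^2$, and the first law gives
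\begin{equation}
\frac{d\ln M}{d\ln S}=\frac{TS}{M}=\frac{\kappa\rh^2}{2M}
\in\left(0,\tfrac12\right).
\end{equation}
This proves that (\ref{criterion}) is necessary.

Let us apply the criterion to the thermodynamics of Ref.~\cite{NOF}, in which
$M$ is given by (\ref{SchwM}), that is, $4\pi M^2=x$. Regarding $\cS$ as a
function of $x$, the conditions become
\begin{equation}
\label{critx}
\cS<x\,,\qquad x\,\frac{d\cS}{dx}>\cS\,.
\end{equation}

The R\'enyi entropy $\alpha^{-1}\ln(1+\alpha x)$, with $\alpha>0$, is concave
and vanishes at $x=0$, so it violates the second condition at every $x$. The
Kaniadakis entropy $K^{-1}\sinh(Kx)$ violates the first at every $x$. The
Tsallis entropy $x_0(x/x_0)^\delta$, with $\delta\neq1$, is allowed exactly
when $\delta>1$ and $x<x_0$. In particular, the Barrow entropy
$x^{1+\Delta/2}$ with $\Delta>0$ is allowed only below the Planck area.

The three-parameter entropy of Refs.~\cite{NOF2,NOF},
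\begin{equation}
\label{three}
\cS_\mathrm{G}=\frac1\gamma\left[\left(1+\frac{\alpha}{\beta}\,x\right)^\beta
-1\right],\qquad\alpha,\beta,\gamma>0\,,
\end{equation}
fails the second condition if $\beta\le1$. If $\beta>1$, the ratio
$\cS_\mathrm{G}/x$ increases from $\alpha/\gamma$ to infinity. This entropy is
therefore allowed exactly when $\beta>1$, $\gamma>\alpha$, and $x$ lies below
the positive root of $\cS_\mathrm{G}=x$. A logarithmic correction
$\cS=x+c_1\ln x$ is allowed at large $x$ exactly when $c_1<0$.

The metrics of Ref.~\cite{NOF} themselves violate (\ref{NEC}) whenever
$d\cS/dx\neq1$. They have constant $m$ and $w=1-w_1/r+O(r^{-2})$, where
$w_1=\rh[(d\cS/dx)^2-1]/2$, and consequently $y'=1+O(r^{-2})$. At large $r$
one finds $w'<0$ if $w_1<0$, and $y'>w$ if $w_1>0$.

\section{Spherically symmetric solutions of ghost-free two-scalar models}
\label{sec:4}

Reading off a scalar potential from a given metric is a standard technique
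\cite{BL,NOF}, but it produces a different potential for each black hole. We
first show that the first law allows these potentials to be assembled into one
theory. We then construct the metrics needed for (I) and (II).

Far from the hole we use the known solution with a free scalar $\sigma$ and
with $V=0$, $Z=1$, $Y=0$ \cite{JNW,Penney}. For mass $M$, magnetic charge $P$
with $|P|<M$, and scalar charge $D>0$, it is given in terms of a parameter
$\tau>0$ by
\begin{equation}
\label{exterior}
r=\frac{cH}{\sinh c\tau}\,,\qquad f=\frac1{H^2}\,,\qquad
\sigma=D\tau\,,\qquad w\,dr=-r^2f\,d\tau\,,
\end{equation}
where
\[
H=\cosh\omega\tau+\frac M\omega\sinh\omega\tau\,,\qquad
\omega^2=M^2-P^2\,,\qquad c^2=\omega^2+D^2\,.
\]
Spatial infinity is at $\tau=0$. Equations~(\ref{E1}) and (\ref{E3}) give, for
this solution,
\begin{equation}
\label{tails}
w'=\frac{D^2w^3}{r^3f^2}\,,\qquad w-y'=\frac{2wP^2}{r^2}\,.
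\end{equation}

\subsection{From a family of metrics to a single action}
\label{sec:41}

Let $\lambda$ range over an open interval of length less than $2\pi$. Let
$\rh(\lambda)$, $M(\lambda)$ and $A(\lambda)$ be smooth and positive. Let
$w(r,\lambda)$ and $y(r,\lambda)$ be smooth in a neighbourhood of the region
$r\ge\rh(\lambda)$, and let them define metrics through (\ref{ydef}). Assume
the following.

\begin{enumerate}
\item[(a)] $w>0$ and $w'>0$. Moreover, either $y'<w$ everywhere, in which case
we fix a constant $P\neq0$, or $y'=w$ everywhere, in which case $P=0$.
\item[(b)] $f$ is positive for $r>\rh$ and has a simple zero at $\rh$.
\item[(c)] $\dot M=\kappa\rh\dot r_\mathrm{h}$.
\item[(d)] With
\begin{equation}
\label{sigma}
\sigma(r,\lambda)\equiv\int_r^\infty\sqrt{\frac{w'}{w\,\bar r}}\;d\bar r\,,
\end{equation}
there is a constant $\sigma_0>0$ such that the region $\sigma\le\sigma_0$ lies
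outside the horizon. In this region the metric is (\ref{exterior}), with
parameters $M(\lambda)$, $P$, and a smooth $D(\lambda)>0$.
\end{enumerate}

\noindent\emph{Then all these metrics are Einstein-frame solutions of one
ghost-free two-scalar theory. They have a common vacuum, magnetic charge $P$,
physical area $A(\lambda)$, and Wald entropy $\pi\rh^2(\lambda)$.}

\medskip
To prove this, regard $(\sigma,\lambda)$ as polar coordinates on a plane whose
origin is the vacuum. On the black hole labelled by $\lambda$, the scalars
will take the value $(\sigma(r,\lambda),\lambda)$. Thus all black holes have
the same asymptotic value of the scalars and approach it from different
directions. Since $\sigma'<0$, the map $(r,\lambda)\mapsto(\sigma,\lambda)$ is
a diffeomorphism onto its image, and any function of $(r,\lambda)$ becomes a
function of the scalars. The field space is the union of this image with the
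disc $\sigma<\sigma_0/2$.

Define $W$ by (\ref{E3}), and then $V$ by (\ref{E2}) with
$|\phi'|^2=\sigma'^2$. Set $Y=0$ and $Z=W/P^2>0$; if $P=0$, omit the vector
field. Define a function $B$ by
\begin{equation}
\label{Bdef}
w\dot m-\dot M=wr^2k\,\sigma'\,(\dot\sigma+B)\,.
\end{equation}
At the horizon the left-hand side equals $\kappa\rh\dot r_\mathrm{h}-\dot M$,
which vanishes by (c). Since $k$ has a simple zero there, $B$ is smooth across
the horizon, after shrinking the neighbourhood of $r\ge\rh$ if necessary. The
metric on field space is
\begin{equation}
\label{target}
h_{ab}\,d\phi^ad\phi^b=(d\sigma+B\,d\lambda)^2+\sigma^2d\lambda^2\,,
\end{equation}
which is positive definite for $\sigma>0$.

For $\sigma\le\sigma_0$ we have $V=0$ and $W=P^2$. In this region the family
solves the free theory with the flat metric $d\sigma^2+\sigma^2d\lambda^2$.
The identity (\ref{identity}) for that theory says that
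$w\dot m-wr^2k\,\sigma'\dot\sigma=\dot M$, so $B=0$ there. All the couplings
therefore extend smoothly to the disc, on which $h_{ab}$ is Euclidean, $V=0$,
and $Z=1$.

We now check the field equations. Equation~(\ref{E1}) holds by (\ref{sigma}),
Eqs.~(\ref{E2}) and (\ref{E3}) hold by construction, and the monopole field
solves the Maxwell equations. Hence (\ref{Bianchi}) and (\ref{identity}) are
valid. From (\ref{target}),
$h_{ab}\phi^{a\prime}\dot\phi^b=\sigma'(\dot\sigma+B)$. By (\ref{Bdef}), the
bracket in (\ref{identity}) equals $\dot M$, which does not depend on $r$, and
so $E_a\dot\phi^a=0$. The vectors $\phi'=(\sigma',0)$ and
$\dot\phi=(\dot\sigma,1)$ are linearly independent. Together with
(\ref{Bianchi}), this gives $E_a=0$.

Finally, choose a smooth $\zeta(\sigma)$ equal to $0$ for
$\sigma\le\sigma_0/2$ and to $1$ for $\sigma\ge\sigma_0$, and set
\begin{equation}
F(\sigma,\lambda)=\left[\frac{4\pi\rh^2(\lambda)}{A(\lambda)}
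\right]^{\zeta(\sigma)}.
\end{equation}
This function is smooth, positive, and equal to $1$ on the disc. The horizon of
$g=\hat g/F$ has area $A(\lambda)$, and its entropy (\ref{WaldS}) is
$\pi\rh^2$. This completes the proof.

\subsection{Black holes with prescribed entropy and mass}
\label{sec:42}

Let $\cS(A)$ and $M(A)$ satisfy (\ref{criterion}) on a compact interval.
Extend them to a slightly larger compact interval on which the strict
inequalities persist, and take $\lambda$ proportional to $A$. Define
\[
\rh=\sqrt{\cS/\pi}\,,\qquad b=2\,\frac{dM}{d\ln\cS}\,.
\]
The conditions (\ref{criterion}) become $\rh<2M$ and $0<b<M$, and condition (c)
becomes $y(\rh)=-b$. By compactness, there is a constant $c_0<2$ such that
$r_*=c_0M$ satisfies
\begin{equation}
\label{rstar}
\max\{\rh,\;2b,\;2M-b\}<r_*<2M\,.
\end{equation}

We use a large length $L\ge8\max M$ and a small positive number $\varepsilon$,
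both independent of $\lambda$. Consider the solution (\ref{exterior}) with
$D=P=\varepsilon$. As $\varepsilon\to0$ it tends to the Schwarzschild solution
uniformly on $r\ge L/2$. Let $\mu_\varepsilon$ and $\nu_\varepsilon$ equal the
two expressions in (\ref{tails}) for $r\ge L$, and equal $\varepsilon^2$ for
$r\le L/2$, with a fixed smooth partition of unity in between. Both are
positive, and the integrals of $\mu_\varepsilon$, $r\mu_\varepsilon$ and
$\nu_\varepsilon$ over $(0,\infty)$ are $O(\varepsilon^2)$.

By translating and rescaling one smooth non-negative bump function, choose
$j$, $j_-$ and $j_+$ with unit integral, supported in
$(r_*-\varepsilon,r_*+\varepsilon)$, $(\rh,r_*)$ and $(L,2L)$, respectively.
They depend smoothly on $\lambda$, and $j_+=O(1/L)$. Define $w$ and $y$ by
\begin{equation}
\label{profiles}
w'=\mu_\varepsilon+(1-\varepsilon)\,j\,,\qquad
w-y'=\nu_\varepsilon+a_-j_-+a_+j_+\,,
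\end{equation}
with $w\to1$ and $y-r\to-3M$ at infinity. For small $\varepsilon$ we have
$w'>0$ and $w\ge\varepsilon-O(\varepsilon^2)>0$. For $r\ge2L$ the metric is
exactly (\ref{exterior}). Thus (d) holds, with $\sigma_0$ the minimum over
$\lambda$ of $\sigma(2L,\lambda)$.

The coefficients $a_\pm(\lambda)$ are fixed by $y(\rh)=-b$ and
$\langle y\rangle=0$. In the notation of Sec.~\ref{sec:3}, and with
$G_\pm(r)=\int_r^\infty j_\pm\,d\bar r$, these are the linear equations
\begin{align*}
a_-+a_+&=3M-b-\rho_\mathrm{h}+O(\varepsilon^2)\,,\\
a_-\langle G_-\rangle+a_+\langle G_+\rangle&=3M-\langle\rho\rangle
+O(\varepsilon^2)\,,
\end{align*}
where the error terms do not depend on $a_\pm$. As $\varepsilon\to0$, $w$ tends
to the unit step at $r_*$. Uniformly in $\lambda$,
\[
\rho_\mathrm{h}\to r_*\,,\qquad\langle\rho\rangle\to\tfrac32\,r_*\,,\qquad
\langle G_-\rangle\to0\,,
\]
while $\langle G_+\rangle$ tends to a number between $1-(r_*/L)^3$ and $1$.
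The system therefore has a unique solution, smooth in $\lambda$. Letting first
$\varepsilon\to0$ and then $L\to\infty$,
\[
a_+\to\tfrac32\,(2M-r_*)>0\,,\qquad a_-\to\tfrac12\,r_*-b>0\,,
\]
by (\ref{rstar}). We fix $L$ large, and then $\varepsilon$ small, so that
$a_\pm>0$ and $a_+j_+<1/4$. Now $y'<w$, and (a) and (c) hold.

It remains to verify (b). For $\rh\le r\le2M$,
\[
y\le-b+\int_{\rh}^{2M}w\,dr=-b+2M-r_*+O(\varepsilon)<0\,,
\]
again by (\ref{rstar}). For $r\ge2M$ we have $w=1-O(\varepsilon^2)$ and
$w-y'<1/2$, so $y'>0$. Hence $y$ changes sign exactly once. By (\ref{ydef}),
$f/r^2$ starts from zero at $\rh$ with positive slope, rises to a maximum, and
then decreases to zero at infinity. This is (b).

Section~\ref{sec:41} now provides the theory. None of its black holes is
Schwarzschild, because $w'>0$. Statement (I) is proved.

\subsection{Neutral black holes of all sizes}
\label{sec:43}

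For (II) we need a neutral family in which $\rh$ covers $(0,\infty)$ while
$\sigma_0$ stays fixed. We first work in units with $M=1$ and restore the scale
at the end. For $P=0$, the solution (\ref{exterior}) has $c=\sqrt{1+D^2}$ and
\begin{equation}
r=\frac{c\,\e^\tau}{\sinh c\tau}\,,\qquad
y_J=c\coth c\tau-2\,,\qquad f_J=\frac{(1+y_J)\,w_J}{r}\,,
\end{equation}
where the subscript $J$ labels this solution. It covers all $r>0$, with
$f_J>0$, $w_J>0$, $w_J'>0$ and $y_J'=w_J$.

Take $\sigma_0=1$, and denote by $r_0$, $w_0$ and $y_0=-1+\eta$ the values at
$\tau=1/D$. As $D\to0$, one has $r_0\to2$ and
$\eta=c\coth(c/D)-1=D^2/2+o(D^2)$. Choose $D_0<1/2$ such that
\[
r_0>\tfrac32\,,\qquad0<\eta<D^2\qquad\text{for }0<D\le D_0\,.
\]
For $\lambda\in(0,1)$, set $D=D_0(1-\lambda)$. We will place the horizon at
$r=\lambda$.

Let $\Psi$ be smooth and non-decreasing, with $\Psi\ge1/2$ and $\Psi(v)=v$ for
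$v\ge1$. For $0\le\theta\le1$ define
\begin{equation}
w_\theta=(1-\theta)\,w_J+\theta\,w_0\Psi(w_J/w_0)\,,\qquad
y_\theta=y_0+\int_{r_0}^rw_\theta\,d\bar r\,.
\end{equation}
These functions coincide with $w_J$ and $y_J$ for $r\ge r_0$. The horizon
condition is the vanishing of
\[
p(\theta)=\int_\lambda^\infty\frac{y_\theta\,w_\theta}{r^4}\,dr\,,
\]
which is a polynomial of degree at most two. We have
$p(0)=f_J(\lambda)/(2\lambda^2)>0$. For $\theta=1$ and $r\le r_0$, the bounds
$y_1\le-(1-\eta)$ and $w_1\ge w_0/2$ give
\[
p(1)\le\frac{w_0}{6r_0^3}\left[3\eta-(1-\eta)
\left(\frac{r_0^3}{\lambda^3}-1\right)\right]<0\,,
\]
because $\eta<1/4$ and $r_0/\lambda>3/2$. Thus $p$ has exactly one root in
$(0,1)$. The root is simple, hence smooth in $\lambda$.

With this value of $\theta$, we have $w'\ge(1-\theta)w_J'>0$ and $y'=w$. The
function $y$ is increasing and is negative at $r=\lambda$, so (b) follows as in
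Sec.~\ref{sec:42}. Conditions (a) and (d) hold too. The number
$b=-y(\lambda)$ exceeds $1-\eta$. It is less than $1$ by (\ref{bounds}), whose
derivation used only the metric. Therefore
\begin{equation}
\label{bbound}
0<1-b<D_0^2\,(1-\lambda)^2\,.
\end{equation}

Now multiply all lengths by a function $M(\lambda)$ that solves
\begin{equation}
\frac{d\ln M}{d\lambda}=\frac{b}{\lambda(1-b)}\,.
\end{equation}
This rescaling does not change $\sigma$. We have $\rh=\lambda M$ and
$\kappa\rh^2=bM$, and
\[
\frac{d\ln\rh}{d\lambda}=\frac1{\lambda(1-b)}\,,\qquad
\dot M=bM\,\frac{\dot r_\mathrm{h}}{\rh}=\kappa\rh\dot r_\mathrm{h}\,,
\]
which is (c). By (\ref{bbound}), the integral of $1/[\lambda(1-b)]$ diverges at
both ends of $(0,1)$. Hence $\rh$ increases from $0$ to $\infty$.

Given $\cS$, keep those $\lambda$ for which $\pi\rh^2$ lies in the range of
$\cS$, and set $A(\lambda)=\cS^{-1}(\pi\rh^2)$. Every $A>0$ occurs, and
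Sec.~\ref{sec:41} gives statement (II).

\section{Rotating solutions}
\label{sec:5}

For the rotating model we take the Einstein frame to be
Einstein-Maxwell-dilaton-axion theory,
\begin{equation}
\label{EMDA}
h_{ab}\,d\phi^ad\phi^b=d\phi^2+\tfrac14\,\e^{4\phi}d\chi^2\,,\qquad
V=0\,,\qquad Z=\e^{-2\phi}\,,\qquad Y=\chi\,,
\end{equation}
with vacuum $\phi=\chi=0$. This theory is ghost-free for every smooth $F>0$,
and its Einstein-frame sources obey the dominant energy condition. Its
Kerr-Sen black hole \cite{Sen,GGK}, with mass $M$, angular momentum $J=aM$ and
electric charge $Q$, is
\begin{align}
d\hat s^2={}&-\frac{\Delta_u}{\Sigma}\left(dt-a\sin^2\vartheta\,
d\varphi\right)^2+\Sigma\left(\frac{du^2}{\Delta_u}+d\vartheta^2\right)
\nonumber\\
&+\frac{\sin^2\vartheta}{\Sigma}\left[\left(u^2+2u_0u+a^2\right)d\varphi
-a\,dt\right]^2,\label{KS}\\
\e^{-2\phi}-i\chi={}&1+\frac{2u_0}{u+ia\cos\vartheta}\,,\qquad
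\cF=-d\left[\frac{Qu}{\Sigma}\left(dt-a\sin^2\vartheta\,d\varphi\right)\right],
\label{KSfields}
\end{align}
where
\[
u_0=\frac{Q^2}{2M}\,,\qquad\Sigma=u^2+2u_0u+a^2\cos^2\vartheta\,,\qquad
\Delta_u=u^2-2(M-u_0)u+a^2\,.
\]
The sign of $\chi$ depends on the orientation and plays no role below. For
$|a|<M-u_0$ the horizon is at the larger root $u_+$ of $\Delta_u$, and
$u_+>|a|$. Whatever $F$ is, the Wald entropy is
\begin{equation}
\label{KSS}
S=\frac{\hat A}{4}=\pi\left(u_+^2+2u_0u_++a^2\right)=2\pi Mu_+\,.
\end{equation}

Neither scalar is constant on a rotating horizon, and there is now a
two-parameter family to match. Both difficulties are resolved by the following
complex function of the scalars,
\begin{equation}
\label{zdef}
z(\phi,\chi)\equiv\frac{2}{\e^{-2\phi}-i\chi-1}\,.
\end{equation}
On the solution, $z=(u+ia\cos\vartheta)/u_0$. Using (\ref{KSS}), we find on the
horizon
\begin{equation}
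\label{key}
\operatorname{Re}z=\frac{u_+}{u_0}=\frac{S}{\pi Q^2}\,,\qquad
|\operatorname{Im}z|<\operatorname{Re}z\,.
\end{equation}
\emph{At fixed charge, $\operatorname{Re}z$ is constant on the horizon and
depends on the mass and spin only through the entropy.} A coupling that depends
on $\operatorname{Re}z$ alone, in the wedge of (\ref{key}), can therefore
impose any entropy-area relation for all spins at once.

Given $\cS$, $Q$ and $A_\mathrm{max}$, put $s=\pi Q^2\operatorname{Re}z$. Choose
a smooth $\xi(s)$ equal to $1$ for $s\le\cS(A_\mathrm{max})$ and to $0$ for
$s\ge\cS(2A_\mathrm{max})$. Choose a smooth even $\zeta$ equal to $1$ on
$[-1,1]$ and to $0$ outside $[-2,2]$. Define
\begin{equation}
\label{Frot}
\ln F=\xi(s)\,\zeta\!\left(\frac{\operatorname{Im}z}{\operatorname{Re}z}\right)
\ln\frac{4s}{\cS^{-1}(s)}\qquad\text{for }0<s<\cS(2A_\mathrm{max})\,,
\end{equation}
and $F=1$ elsewhere.

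This $F$ is smooth and positive on the entire $(\phi,\chi)$ plane. Indeed, the
support of $\ln F$ lies in a bounded triangle of the $z$ plane, and
(\ref{Frot}) is smooth except possibly at the vertex $z=0$. That vertex
corresponds to no finite value of $(\phi,\chi)$. The vacuum corresponds to
$z=\infty$, so $F\equiv1$ in a neighbourhood of it.

The metric $g=\hat g/F$, with the fields (\ref{KSfields}), is an exact solution
of (\ref{action}), regular on and outside the horizon. If
$S\le\cS(A_\mathrm{max})$, then (\ref{key}) shows that both cutoffs equal $1$
on the horizon and that $s=S$ there. The physical area is
\begin{equation}
A=\frac{\hat A}{F_\mathrm{h}}=4S\,\frac{\cS^{-1}(S)}{4S}=\cS^{-1}(S)\,,
\qquad\text{that is,}\qquad S=\cS(A)\,.
\end{equation}

For example, where the cutoffs equal $1$, the Tsallis, R\'enyi and Kaniadakis
entropies correspond to
\begin{equation}
F_\mathrm{T}=\left(\frac{s}{x_0}\right)^{1-1/\delta},\qquad
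F_\mathrm{R}=\frac{\alpha s}{\e^{\alpha s}-1}\,,\qquad
F_\mathrm{K}=\frac{Ks}{\operatorname{arsinh}(Ks)}\,.
\end{equation}
The Barrow entropy gives $F_\mathrm{B}=s^{\Delta/(2+\Delta)}$, and the entropy
(\ref{three}) gives
\begin{equation}
F_\mathrm{G}=\frac{\alpha s}{\beta\left[(1+\gamma s)^{1/\beta}-1\right]}\,.
\end{equation}

\subsection{Thermodynamics of the model (\ref{Frot})}

Substituting $u_+=\cS/(2\pi M)$ in $\Delta_u(u_+)=0$ yields the mass formula
\begin{equation}
\label{massformula}
M^2=\frac{\cS(A)}{4\pi}+\frac{\pi J^2}{\cS(A)}+\frac{Q^2}{2}\,.
\end{equation}
Conversely, take any $A\le A_\mathrm{max}$ and any $J$ with $2\pi|J|<\cS(A)$,
and define $M$ by (\ref{massformula}). Then $\cS/(2\pi M)$ is a root of
$\Delta_u$ exceeding $|a|$. Since the product of the roots is $a^2$, it is the
outer, non-degenerate horizon. This completes the proof of (III).

The temperature and angular velocity of the horizon, which are the same for
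$g$ and $\hat g$, are
\begin{equation}
T=\frac1{8\pi M}\left(1-\frac{a^2}{u_+^2}\right),\qquad
\Omega=\frac{a}{2Mu_+}\,.
\end{equation}
Because $a/u_+=2\pi J/\cS$, these are the partial derivatives of
(\ref{massformula}) with respect to $\cS$ and $J$. Hence, at fixed $Q$,
\begin{equation}
dM=T\,d\cS(A)+\Omega\,dJ\,.
\end{equation}
By the second law of Sec.~\ref{sec:2}, $\cS(A)$ cannot decrease in a classical
process connecting two members of the family, such as accretion of neutral
matter or extraction of rotational energy. For $J=0$ we have
$4\pi M^2=\cS+2\pi Q^2$, in agreement with (\ref{criterion}).

The map $\hat g=Fg$ is smooth and invertible, so in the absence of ordinary
matter the perturbation equations do not depend on $\cS$. Pope, Rohrer and
Whiting \cite{PRW1,PRW2} proved that the static charged black holes of the
theory (\ref{EMDA}) are mode stable under the coupled gravitational,
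electromagnetic and scalar perturbations with multipole number at least two.
The same is therefore true of the $J=0$ black holes of our model, for every
entropy function.

\section{Conclusions}
\label{sec:6}

The consistency obtained in Ref.~\cite{NOF} can be achieved without ghosts,
with the alternative entropy as a Noether charge, with a single vacuum, and
with rotation. The absence of ghosts does not restrict an increasing
entropy-area relation by itself. It restricts the relation between entropy and
mass, and for static spherical hairy black holes the restriction is exactly
(\ref{criterion}). The R\'enyi and Kaniadakis entropies, for instance, are
realized by (II) and (III), but never together with the mass law (\ref{SchwM}).

These results have limits. By (\ref{WaldS}), the entropy is always the area law
of the auxiliary metric $\hat g$, and it is alternative with respect to the
metric seen by matter. The Kerr solution with $\phi=\phi_0$ exists in every
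theory of the form (\ref{action}) and obeys the usual area law. An alternative
entropy must therefore belong to a hairy branch, as in (II), or to a sector of
given charge, as in (III). The rotating model covers an arbitrarily large but
bounded range of areas. The couplings are smooth rather than analytic and are
designed for the purpose, and the field spaces of Sec.~\ref{sec:4} need not be
geodesically complete. Finally, the absence of ghosts does not imply
stability. We make no stability claim for the solutions of Sec.~\ref{sec:4} or
for $J\neq0$, and it remains open which of the relations allowed by
(\ref{criterion}) can be realized by stable black holes.

\end{document}
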